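\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\title{Best and worst tie-breaking for minimum degree elimination on the square grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the minimum degree algorithm can be asymptotically optimal on the square grid, and that it can also be asymptotically slower than row-by-row elimination. On the nine-point grid with $n$ vertices, one way of breaking ties gives $O(n\log n)$ nonzeros and $O(n^{3/2})$ operations. Another gives $\Omega(n^{1.388})$ nonzeros and $\Omega(n^{2.082})$ operations. These lower bounds improve the exponents $1.261\ldots$ and $1.892\ldots$ obtained for the torus by Berman and Schnitger in 1990.
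\end{abstract}

\section{Introduction}

To \emph{eliminate} a vertex of a graph is to join its neighbors pairwise and then delete it. This is what one step of Cholesky factorization does to the nonzero pattern of a symmetric matrix~\cite{Rose}. Suppose that all vertices are eliminated in some order, and let $d(v)$ be the degree of $v$ when its turn comes. Then
\[
 \eta=\sum_v d(v),\qquad \theta=\sum_v d(v)^2
\]
are the number of off-diagonal nonzeros of the factor and, up to a constant factor, the number of arithmetic operations. A \emph{minimum degree ordering} always eliminates a vertex of least current degree. This rule goes back to Markowitz~\cite{Mar} and to Tinney and Walker~\cite{TW}, and it remains one of the most widely used ordering methods. Its implementation has been studied at length~\cite{GL,CFF}. Much less has been proved about the orderings that it produces.

The standard test case is the \emph{nine-point grid} $G_k$. It has the $n=(k+1)^2$ vertices $\{0,\dots,k\}^2$, and two vertices are adjacent when they are corners of a common unit square. Eliminating row by row keeps all degrees $d(v)$ at most $k+2$. George's nested dissection~\cite{Geo} achieves $\eta=\frac{31}{4}k^2\log_2k+O(k^2)$ and $\theta=O(k^3)$. Hoffman, Martin and Rose~\cite{HMR} proved that every ordering has $\eta=\Omega(k^2\log k)$ and $\theta=\Omega(k^3)$.

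On a grid the minimum degree is attained by many vertices at once. Experiments show that the choice among them matters considerably, and the survey of George and Liu~\cite{GL} discusses tie-breaking as an unresolved issue. The strongest theoretical result known to us is that of Berman and Schnitger~\cite{BS}. On a torus, they break ties so that the eliminated regions acquire fractal boundaries, and obtain $\eta\asymp n^{\log_34}$ and $\theta\asymp n^{(3/2)\log_34}$. This is far from optimal, but in both measures it is still better than the row-by-row ordering. In the other direction, it is easy to follow nested dissection on a torus whose side is a power of two. On the square grid this fails, because the low degrees along the boundary force other eliminations at every scale. Two questions therefore remain.
\begin{itemize}
\item[--] Is minimum degree always at least as good on the grid, in order of magnitude, as the row-by-row ordering?
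\item[--] Can ties be broken so that minimum degree is asymptotically optimal on $G_k$ for every $k$?
\end{itemize}
We answer the first question negatively and the second affirmatively. Table~\ref{tab:main} compares the bounds.

\begin{table}[h]
\begin{center}
\begin{tabular}{|l||c|c|}\hline
Ordering & Nonzeros $\eta$ & Operations $\theta$\\ \hline\hline
Optimal \cite{Geo,HMR} & $\Theta(n\log n)$ & $\Theta(n^{3/2})$\\ \hline
Row by row & $\Theta(n^{3/2})$ & $\Theta(n^2)$\\ \hline
Minimum degree, torus \cite{BS} & $\Theta(n^{1.261\ldots})$ & $\Theta(n^{1.892\ldots})$\\ \hline\hline
Minimum degree, worst ties (Theorem~\ref{thm:bad}) & $\Omega(n^{1.388\ldots})$ & $\Omega(n^{2.082\ldots})$\\ \hline
Minimum degree, best ties (Theorem~\ref{thm:good}) & $\Theta(n\log n)$ & $\Theta(n^{3/2})$\\ \hline
\end{tabular}
\end{center}
\caption{\emph{Elimination on a two-dimensional grid with $n$ vertices. The new exponents are $2\log_2\varphi$ and $3\log_2\varphi$, where $\varphi=(1+\sqrt5)/2$.}}
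\label{tab:main}
\end{table}

Every minimum degree ordering is produced by the rule ``take the smallest label'' under a suitable initial numbering. Thus renumbering the input can move a single deterministic algorithm between the last two rows of the table. We do not determine the exact worst-case exponents, and we prove nothing about random tie-breaking.

Both proofs replace the growing cliques of the elimination by a forest of merging regions with finitely many types. For the lower bound, the side lengths of the regions satisfy a linear system with dominant eigenvalue $\varphi$. The idea of using fractal boundaries is that of~\cite{BS}; what we add is a rougher hierarchy that is still compatible with the greedy rule, and a proof that the boundary of the grid cannot destroy it. For the upper bound, we complete nested dissection by a hierarchy along the sides, steered by the binary digits of $k$.

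Section~\ref{sec:model} describes elimination in terms of regions and explains how to follow a plan that is valid in only part of the graph. Section~\ref{sec:bad} proves the lower bound, which also holds for the five-point grid. Section~\ref{sec:good} proves the upper bound.

\section{Elements and rounds}\label{sec:model}

\paragraph{Elements.}
We use the classical element model of elimination; see~\cite{Geo,GL}. Cover the edges of the initial graph by cliques, called \emph{cells}. In $G_k$ the cells are the unit squares. A vertex is \emph{live} until it is eliminated.

The cells are partitioned into \emph{elements}. Initially each cell is an element, and eliminating $v$ merges all elements that contain $v$. Write $\partial A$ for the set of live vertices of an element $A$. A vertex that belongs to two different elements is necessarily live. By induction, two live vertices are adjacent exactly when they lie in a common element. Hence the \emph{cost} of a live vertex, by which we mean its degree plus one, is
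\[
 \operatorname{cost}(v)=\Bigl|\bigcup_{A\ni v}\partial A\Bigr|.
\]

A \emph{move} eliminates a vertex of minimum cost $t$, creating an element $A$, and then eliminates all live vertices that belong to $A$ alone. A move respects the minimum degree rule. Indeed, after its first step $|\partial A|<t$. The vertices of $\partial A$ have cost at least $|\partial A|$, with equality for those in $A$ alone, and all other vertices still have cost at least $t$.

After the move, $\partial A$ consists exactly of the vertices that $A$ shares with other elements. We call an element with this property \emph{reduced}. In a grid, a live vertex that lies only in reduced elements belongs to two elements $A,B$ that share a unit side. Its cost is therefore at least
\begin{equation}\label{eq:kappa}
 \kappa(A,B):=|\partial A\cup\partial B|=|\partial A|+|\partial B|-\ell-1,
\end{equation}
where the last equality holds when $A$ and $B$ meet in a single path of length $\ell$. A vertex that lies in $A$ and $B$ and in no other element has cost exactly $\kappa(A,B)$.

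\paragraph{Rounds.}
We control only some of the elements. These are called \emph{regular} and are always reduced. The others are called \emph{wild}.

\begin{definition}
A \emph{plan of cost $t$} is a family of disjoint groups of regular elements with the following properties.
\begin{enumerate}
\item Each group is the set of elements containing some vertex of cost $t$.
\item After any subfamily of the groups has been merged into regular elements, every live vertex that lies only in regular elements has cost at least $t$.
\end{enumerate}
\end{definition}

The corresponding \emph{round} repeats the following step for as long as some unmerged group has all its members intact. If no vertex has cost less than $t$, merge such a group by a move. Otherwise make any move, and call the move and the resulting element wild. When the round is over, declare the surviving members of the unmerged groups wild.

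A round is a legitimate part of a minimum degree ordering. By the second property, a wild move starts at a vertex of a wild element. This gives the following fact.

\begin{lemma}\label{lem:wild}
An element $A$ created by a wild move in a round of cost $t$ satisfies $|\partial A|<t$, and contains an element that was wild when the round began.
\end{lemma}

\section{The worst tie-breaking}\label{sec:bad}

A graph contains a \emph{patch of side $k$} if it contains a copy of $G_k$ whose non-boundary vertices are incident to no further edges. We take as cells the unit squares of the patch and the remaining edges of the graph.

\begin{theorem}\label{thm:bad}
Every graph containing a patch of side $k$ has a minimum degree ordering with
\[
 \eta=\Omega\bigl(k^{4\log_2\varphi}\bigr),\qquad
 \theta=\Omega\bigl(k^{6\log_2\varphi}\bigr),
\]
where the implied constants are absolute. For $G_k$ these bounds are $\Omega(n^{2\log_2\varphi})$ and $\Omega(n^{3\log_2\varphi})$.
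\end{theorem}

The proof has three steps. We construct a hierarchy of tilings of the plane, check that it obeys the greedy rule, and show that wild elements invade only a bounded number of layers of tiles in each round.

\paragraph{The tiles.}
Let $e_1,e_2$ be the unit vectors. We define tiles $T_j(z)$ for $j\ge0$ and $z\in\mathbb Z^2$. The tile $T_0(z)$ is the block $2z+[0,2]^2$. The tiles of level $j+1$ are the unions
\begin{equation}\label{eq:pairs}
\begin{aligned}
 &T_j(x,y)\cup T_j(x+1,y)&&\text{for }x+y\equiv0\pmod 4,\\
 &T_j(x,y)\cup T_j(x,y+1)&&\text{for }x+y\equiv2\pmod 4.
\end{aligned}
\end{equation}
This is the herringbone perfect matching of the indices. Let $M$ be the linear map with
\[
 Me_1=(\tfrac12,\tfrac32),\qquad Me_2=(-\tfrac32,-\tfrac12).
\]
The vectors $M(1,1)=(-1,1)$ and $M(1,-1)=(2,2)$ generate the lattice $x+y\equiv0\pmod4$. It follows that the midpoints of the matched pairs of indices form the set $(\frac12,0)+M\mathbb Z^2$. We let $T_{j+1}(z)$ be the union with midpoint $(\frac12,0)+Mz$.

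Define
\begin{equation}\label{eq:fib}
 (a_0,b_0)=(2,0),\qquad (a_{j+1},b_{j+1})=(a_j+b_j,\;a_j).
\end{equation}
Then $b_j\le a_j$ and $a_j\asymp\varphi^j$.

\begin{lemma}\label{lem:tiles}
Each tile $T_j(z)$ is a topological disc. Its boundary consists, in cyclic order, of paths shared with the tiles $T_j(z+d)$ for
\[
 d=e_1,\quad e_1+e_2,\quad e_2,\quad -e_1,\quad -e_1-e_2,\quad -e_2.
\]
These paths have lengths $a_j,b_j,a_j,a_j,b_j,a_j$. For $j\ge1$ the tiles have no other intersections.
\end{lemma}

\begin{proof}
The case $j=0$ is clear. Suppose that the statement holds at level $j$, and walk around the disc $T_j(0,0)\cup T_j(1,0)$. We meet the following neighbors in turn. In each line, the old tiles belong to the same new tile, and consecutive paths join into one.
\[
\begin{array}{c|c|c}
\text{old indices}&\text{displacement of the midpoint}&\text{length}\\ \hline
(1,1)\text{ twice}&Me_1&a_j+b_j\\
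(0,1)&M(e_1+e_2)&a_j\\
(-1,0),\ (-1,-1)&Me_2&a_j+b_j\\
(0,-1)\text{ twice}&-Me_1&a_j+b_j\\
(1,-1)&-M(e_1+e_2)&a_j\\
(2,0),\ (2,1)&-Me_2&a_j+b_j
\end{array}
\]
This proves the claim for the first kind of pair in~\eqref{eq:pairs}. The map $(x,y)\mapsto(y+2,x)$ on indices preserves the lengths and exchanges the two kinds. Its linear part permutes the six displacements, preserving their lengths in the table and reversing their cyclic order. So the claim holds for the second kind too.

Level $1$ is the herringbone tiling by $4\times2$ bricks, in which at most three tiles meet at a point. Merging preserves this property, which excludes additional point contacts.
\end{proof}

\paragraph{The plans.}
Initially, the cells of the patch that do not touch its boundary are regular, and all other cells are wild. The first plan merges groups of four regular cells into tiles of level $0$. It has cost $9$: a vertex in four unmerged cells has cost $9$, and a vertex on a merged block has cost at least $10$ by~\eqref{eq:kappa}.

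Suppose next that the regular elements are tiles of level $j$. Each has $p_j=4a_j+2b_j$ live vertices. We claim that the pairs~\eqref{eq:pairs} with both members regular form a plan of cost
\[
 t_j=2p_j-a_j-1<11a_j.
\]
Since $a_j\ge2$, the common path of a pair has an inner vertex, whose cost is $t_j$. Two adjacent unmerged tiles have $\kappa\ge t_j$ because $b_j\le a_j$. If at least one of two adjacent elements is a merged pair, their common path has length at most $a_j+b_j$, and
\[
 \kappa\ge(2p_j-2a_j)+p_j-(a_j+b_j)-1\ge t_j.
\]
This proves the claim. We run these rounds in succession.

\paragraph{The influence of the boundary.}
The next lemma applies to every round. In the first round, ``tile'' means a unit cell and we put $a=1$. In the round that merges tiles of level $j$, we put $a=a_j$. In either case the round has cost less than $11a$.

\begin{lemma}\label{lem:local}
Suppose that all tiles with index $z$ satisfying $\|z-z_0\|_\infty\le20$ are regular when a round begins. Then the group containing the tile of index $z_0$ is merged into a regular element.
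\end{lemma}

\begin{proof}
Translate the indices so that $z_0=0$, and call $\|z\|_\infty$ the rank of a tile. The ranks of two tiles that share a vertex differ by at most one. It suffices to show that no wild move absorbs a tile of rank at most $8$.

Consider the first wild move that does, and let $A$ be the resulting element. Each regular element absorbed in this move touches a wild element and is a single tile or a merged group. Hence $A$ contains no tile of rank at most $6$. By Lemma~\ref{lem:wild}, $A$ contains a cell outside the tiles of rank at most $20$. Being connected, it contains a tile of each rank $8,\dots,20$.

We claim that at least $22$ paths of length $a$ separate a tile in $A$ from a tile outside $A$. The tiles of a given rank form a cycle under the steps $\pm e_1,\pm e_2$. If none of the thirteen cycles of ranks $8,\dots,20$ lies entirely in $A$, each supplies two such paths. If the cycle of rank $i$ does lie in $A$, then for $-5\le y\le5$ the tiles $(\pm i,y)$ are in $A$ and the tile $(0,y)$ is not. Each of these eleven rows then supplies two such paths.

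The paths contain at least $22a$ distinct unit sides, whose endpoints all belong to $\partial A$. A vertex is an endpoint of at most four unit sides, so $|\partial A|\ge11a$. This contradicts Lemma~\ref{lem:wild}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bad}]
Put the origin at a central vertex of the patch. For $z=\alpha(1,1)+\beta(1,-1)$, let $N(z)=(\alpha^2+2\beta^2)^{1/2}$. The map $M$ sends $(\alpha,\beta)$ to $(2\beta,-\alpha)$, so $N(Mz)=\sqrt2\,N(z)$.

By Lemma~\ref{lem:local}, after the first round all tiles $T_0(z)$ with $N(z)\le\rho_0$ are regular, for some $\rho_0=\Omega(k)$. The two halves of $T_{j+1}(z)$ have indices within a bounded distance of $Mz$. The same lemma therefore gives an absolute constant $C$ such that, at level $j$, all tiles with $N(z)\le\rho_j$ are regular, where
\[
 \rho_{j+1}=(\rho_j-C)/\sqrt2.
\]
Since $\rho_j\ge2^{-j/2}\rho_0-3C$, the tile $T_j(0)$ becomes a regular element for some $j=2\log_2k-O(1)$. At that time the graph contains a clique on $p_j\asymp k^{2\log_2\varphi}$ vertices.

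Finish with any minimum degree ordering. The vertices of this clique are eliminated with degrees at least $p_j-1,p_j-2,\dots,0$. Thus $\eta=\Omega(p_j^2)$ and $\theta=\Omega(p_j^3)$.
\end{proof}

\begin{corollary}
The same bounds hold for the five-point grid, in which two vertices of $\{0,\dots,k\}^2$ are adjacent when they are at Euclidean distance one.
\end{corollary}

\begin{proof}
Let $k$ be large, and run the algorithm while the minimum degree is at most $3$. Every connected component of the eliminated set has at most three live neighbors, because their number is the degree of its last eliminated vertex. We claim that it meets at most three rows and three columns. By induction, a newly formed component meets at most seven of each. It then has a live neighbor in every row and column that it meets, which proves the claim. A component that avoids the boundary would have at least four live neighbors. So all eliminated vertices lie within distance $2$ of the boundary.

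The minimum degree is now $4$. Eliminate in turn the vertices with odd coordinate sum that are at distance at least $5$ from the boundary. Each has degree $4$. Each of its neighbors loses it and gains the opposite neighbor, so no degree decreases. The central vertices with even coordinate sum now form a patch of side $\Omega(k)$, turned through $45^\circ$, and Theorem~\ref{thm:bad} applies.
\end{proof}

\section{The best tie-breaking}\label{sec:good}

\begin{theorem}\label{thm:good}
For every $k$, the grid $G_k$ has a minimum degree ordering with
\[
 \eta\le\tfrac{31}{4}k^2\log_2k+O(k^2),\qquad \theta=O(k^3).
\]
\end{theorem}

We prescribe the elements in the interior and along the four sides, and leave the corners wild. We may assume that $k$ is large. All descriptions below refer to places far from the corners, where at most one side is relevant.

\paragraph{The pieces.}
A \emph{scale} is a number $s\in\{2,4,8,\dots\}$. The \emph{$s$-mesh} consists of the lines $x\in s\mathbb Z$ and $y\in s\mathbb Z$. For a given side of the grid, let $h=h(s)\in[1,s]$ be its distance from the nearest parallel line of the $s$-mesh that passes through the interior of the grid. The side is \emph{absorbing at scale $s$} if $h(2s)=h(s)+s$. Otherwise $h(2s)=h(s)$.

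At scale $s$, the strip of depth $h$ along each side is cut at the multiples of $2s$ into \emph{slabs} of size $2s\times h$. The $s$-mesh cuts the rest into \emph{squares}. We pass to scale $2s$ by the following merges.
\begin{enumerate}
\item The slabs merge in pairs into $4s\times h$ rectangles, cut at the multiples of $4s$. On a non-absorbing side these are already the slabs of scale $2s$. On an absorbing side we call them \emph{long slabs} of scale $s$.
\item Within each square of scale $2s$, the four squares of scale $s$ merge into two \emph{ordinary dominoes}, which then merge with each other. If the large square borders the strip of a non-absorbing side, the dominoes are perpendicular to that side. Otherwise their direction is arbitrary.
\item On an absorbing side, the first row of squares merges in pairs into \emph{edge dominoes}, two on each long slab. The long slab merges with the first of them, in a fixed direction along the side, and forms a \emph{hook}. The hook merges with the second and forms a slab of scale $2s$.
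\end{enumerate}
We call all these regions \emph{pieces}. In each merge, some vertex lies in the two merging pieces and in no other. For a piece $A$, let $\tau(A)$ be the cost of the merge that ends its life. Formula~\eqref{eq:kappa} gives Table~\ref{tab:pieces}. The costs increase strictly along every chain of merges.

\begin{table}[h]
\begin{center}
\begin{tabular}{|l|l||c|c|}\hline
&Piece $A$ of scale $s$&$|\partial A|$&$\tau(A)$\\ \hline\hline
Inner&square&$4s$&$7s-1$\\
&ordinary domino&$6s$&$10s-1$\\
&first edge domino&$6s$&$8s+2h$\\
&second edge domino&$6s$&$9s+2h$\\ \hline
Boundary&slab&$2s+2h+1$&$4s+3h+1$\\
&long slab&$4s+2h+1$&$8s+2h$\\
&hook&$6s+2h+1$&$9s+2h$\\ \hline
\end{tabular}
\end{center}
\caption{\emph{Sizes and costs of the pieces, with $h=h(s)$. In all cases $4s\le\tau(A)\le11s$.}}
\label{tab:pieces}
\end{table}

\begin{lemma}\label{lem:greedy}
If two pieces $A,B$ have disjoint interiors and share a unit side, then
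\[
 \kappa(A,B)\ge\min\{\tau(A),\tau(B)\}.
\]
\end{lemma}

\begin{proof}
The two pieces meet in a single path. Let $\ell$ be its length, and apply~\eqref{eq:kappa}.

\emph{Two inner pieces.} Assume that $|\partial A|\le|\partial B|$ and that $A$ has scale $s$. If $A$ is a square, then $\ell\le s$ and $\kappa\ge7s-1=\tau(A)$. If $A$ is a domino, then $\ell\le2s$ and $\kappa\ge10s-1$. This suffices when either piece is an ordinary domino of scale $s$. If $|\partial B|\ge8s$, then $\kappa\ge12s-1\ge\tau(A)$. In the remaining case the pieces are consecutive edge dominoes. Then $\kappa=11s-1$, and one of them has $\tau=8s+2h\le10s$.

\emph{Two boundary pieces.} Again assume that $|\partial A|\le|\partial B|$. The common path is perpendicular to the side, so $\ell$ is at most the depth of $A$. According as $A$ is a slab, a long slab or a hook, $\kappa$ is at least $4s+3h+1$, $8s+3h+1$ or $11s+3h+1$. In each case $\kappa\ge\tau(A)$.

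From now on, $A$ is a boundary piece of scale $s$, $h=h(s)$, and $B$ is an inner piece of scale $u$.

\emph{The piece $B$ is a square of scale $s$.} If $A$ is a slab, then $\kappa\ge5s+2h$. This is at least $\tau(A)$ when $h<s$, and at least $\tau(B)$ when $h=s$. If $A$ is a long slab or a hook, then $\ell\le s$ or $\ell\le2s$ respectively, and $\kappa\ge7s+2h\ge\tau(B)$.

\emph{The other cases with $u\ge s$.} Here $|\partial B|\ge6s$. If $A$ is a rectangle, the common path lies in one side of $B$, so $|\partial B|-\ell\ge4s$. This gives $\kappa\ge6s+2h$ for a slab and $\kappa\ge8s+2h$ for a long slab. If $A$ is a hook, then $\ell\le|\partial B|/2$ and $\kappa\ge9s+2h$. In each case $\kappa\ge\tau(A)$.

\emph{The case $u<s$.} If $A$ is a hook, then $\kappa\ge|\partial A|>12u\ge\tau(B)$. So let $A$ be a rectangle, and note that $|\partial A|>4u$. If $B$ is a square, then $\kappa\ge|\partial A|+3u-1\ge\tau(B)$. If $B$ is a domino, then $\kappa\ge|\partial A|+4u-1$, which is at least $\tau(B)$ when $|\partial A|>8u$.

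This leaves a domino $B$ and a slab $A$ with $s=2u$. If the side is absorbing at scale $u$, then $|\partial A|=6u+2h(u)+1$, and $\kappa\ge10u+2h(u)\ge\tau(B)$. Otherwise $h=h(u)\le u$ and $B$ is perpendicular to the side. Hence $\ell\le u$ and $\kappa\ge9u+2h$. This is at least $\tau(A)=8u+3h+1$ when $h<u$, and at least $\tau(B)=10u-1$ when $h=u$.
\end{proof}

\paragraph{The rounds.}
Before each round of cost $t$, we declare wild every element within distance $10t$ of a corner. Distances are measured in the maximum norm. Four preliminary rounds lead from the cells to the slabs and squares of scale $2$.
\begin{itemize}
\item[--] \emph{Cost $6$.} The cells along each side merge in pairs into $2\times1$ rectangles, each with five live vertices. Any two adjacent regular elements have $\kappa\ge6$.
\item[--] \emph{Cost $8$.} If $h(2)=1$, these rectangles merge in pairs. If $h(2)=2$, each merges with the two cells on its inner side, by eliminating the midpoint of that side. The new elements have seven live vertices. A vertex in four unmerged cells has cost $9$. Every other pair of adjacent regular elements has $\kappa\ge8$, except a $2\times1$ rectangle and a cell. A vertex common to those two either is the midpoint just mentioned, of cost $8$, or lies in a second boundary element.
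\item[--] \emph{Cost $9$.} The remaining cells merge into $2\times2$ squares. Any two adjacent regular elements that are not both cells have $\kappa\ge9$.
\item[--] \emph{Cost $11$.} If $h(2)=2$, the boundary elements merge in pairs. Every regular element has at least seven live vertices, and common paths have length at most two, so $\kappa\ge11$.
\end{itemize}

All costs in Table~\ref{tab:pieces} are at least $12$. We take the values $t\le k/100$ among them in increasing order, and for each we plan all merges of cost $t$ between regular pieces. A piece due to merge whose partner is missing is declared wild. Throughout this round every regular piece has $\tau\ge t$, so Lemma~\ref{lem:greedy} shows that we have a plan of cost $t$. The regular pieces have scale at most $t/2$. Since they are far from the corners, two adjacent ones never involve the rules of two different sides.

After the last round we finish with any minimum degree ordering.

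\begin{proof}[Proof of Theorem~\ref{thm:good}]
Each scale $s$ contributes a bounded number of rounds, with costs in $[4s,11s]$. Thus consecutive costs have bounded ratio, and the costs up to $t$ sum to $O(t)$.

\emph{The wild elements stay near the corners.} We first claim that, during the round of cost $t$, every element has width and height at most $t$. A new element $A$ is a union of elements with a common vertex. By induction, its width and height are at most $2t<k$. Every horizontal or vertical grid line that meets $A$ therefore also leaves $A$, and so contains a vertex of $\partial A$. Since $|\partial A|<t$, the claim follows.

By Lemma~\ref{lem:wild} and this claim, a round of cost $t$ increases by $O(t)$ the greatest distance from a wild vertex to its nearest corner. This includes the elements that are merely declared wild. Consequently there is a constant $K$ such that, up to the end of that round, all wild elements lie within distance $Kt$ of the corners.

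\emph{Few live vertices remain near the corners.} Consider a vertex at distance $r>13K$ from its nearest corner, where $r\le Kt$. Let $t'<t$ be the largest cost of a round with $Kt'<r$, so that $t'\asymp r$. When the round of cost $t'$ begins, the vertex lies only in regular pieces, and these have scale at least $t'/11$. If it is live at that time, it therefore lies on a mesh of spacing $\Omega(r)$.

It follows that, when the round of cost $t$ begins, only $O(r)$ live vertices have distance in $[r/2,r]$ from the corners. Summing over dyadic values of $r$, only $O(t)$ live vertices lie within distance $Kt$ of the corners. The wild moves of the round thus contribute $O(t^2)$ to $\eta$ and $O(t^3)$ to $\theta$. Over all rounds they contribute $O(k^2)$ and $O(k^3)$.

The last round has cost of order $k$. After it, the live vertices outside the wild elements lie on a mesh of spacing $\Omega(k)$. So $O(k)$ vertices remain in all, and their elimination contributes $O(k^2)$ and $O(k^3)$ as well.

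\emph{The planned merges.} The preliminary rounds contribute $O(k^2)$ to both sums. At scale $s$ there are $O(k^2/s^2)$ merges, each eliminating $O(s)$ vertices of degree $O(s)$. They contribute $O(k^2s)$ to $\theta$, which sums to $O(k^3)$.

Only $O(k/s)$ of these merges involve a boundary piece. They contribute $O(ks)$ to $\eta$, which sums to $O(k^2)$. There are at most $k^2/(2s^2)$ merges of two squares, each eliminating vertices of degrees $7s-2,\dots,6s$. There are at most $k^2/(4s^2)$ merges of two dominoes, each eliminating vertices of degrees $10s-2,\dots,8s$. Together they contribute to $\eta$ at most
\[
 \frac{k^2}{2s^2}\cdot\frac{13s^2}{2}+\frac{k^2}{4s^2}\cdot18s^2=\frac{31}{4}k^2.
\]
There are at most $\log_2k$ scales, and the theorem follows.
\end{proof}

\end{document}
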